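\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\co}{\colon\thinspace}

\title[Homotopy groups of a group completion]
{Homotopy groups of a group completion, without homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a homotopy commutative topological monoid. Ramras showed that, under certain
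anchoring conditions, $\pi_k(\Omega BM)$ is the monoid of free homotopy classes $[S^k,M]$
modulo the constant maps. We give a short proof that uses no homology, and in particular
does not use the group completion theorem.

The proof needs only that every commutator of loops in $M$ becomes nullhomotopic after
multiplication by some element of $M$. This condition follows from the anchoring
conditions, and it is also necessary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The components of the homotopy group completion $\Omega BM$ of a topological monoid $M$
form the Grothendieck group $\Gr(\pi_0M)$. Ramras~\cite{Ramras} found an equally concrete
description of the higher homotopy groups, valid when $M$ is sufficiently commutative.
This article gives a short proof of his theorem.

The statement requires some notation. If $M$ is homotopy commutative, pointwise
multiplication makes the set $[K,M]$ of free homotopy classes into an abelian monoid, and
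the constant maps form a copy of $\pi_0M$ inside it. The quotient $[K,M]/\pi_0M$ is
obtained by identifying $\phi$ with $\psi$ whenever $\phi c\simeq\psi d$ for some
$c,d\in M$.

\begin{theorem}[{\cite[Theorem 1.1]{Ramras}}]\label{intro-thm}
Suppose that for every point $x$ of a topological monoid $M$, the multiplication
$M\times M\to M$ can be deformed to the opposite multiplication by a homotopy that is
stationary at $(x,x)$. Then there are natural isomorphisms
$$[S^k,M]/\pi_0M\;\cong\;\pi_k(\Omega BM),\qquad k>0.$$
\end{theorem}

The strongest form of the result, \cite[Theorem 2.6 and Proposition 2.8]{Ramras}, replaces
this hypothesis by weaker ``anchoring'' conditions that depend on $k$.
Corollary~\ref{main-cor} contains that form. It assumes only that each commutator of loops
in $M$ is killed by multiplication by some element of $M$, and it shows that this
assumption cannot be weakened.

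The idea of the proof is to work with free homotopy classes throughout. When $\pi_0M$ is
countable, form the usual mapping telescope $X$ of right multiplications on $M$. For a
finite complex $K$, the set $[K,X]$ is the monoid of fractions $[K,M][(\pi_0M)^{-1}]$, so
each element of $M$ acts on it bijectively. Our assumption makes the fundamental groups of
$X$ abelian, and then a self-map of $X$ that is bijective on free homotopy classes is a
weak equivalence. So $M$ acts on $X$ by weak equivalences, and the classical proof that a
group-like monoid is equivalent to the loop space of its classifying space gives
$X\simeq\Omega BM$. The general case follows by compactness.

Earlier arguments reach the equivalence $X\simeq \Omega BM$ through homology. The proof
in~\cite{Ramras} applies the group completion theorem of McDuff and
Segal~\cite{McDuff-Segal}, shows that the telescope is a simple space, and invokes the
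homology Whitehead theorem. It then uses anchoring in degree $k$ to construct an inverse to
the map in Theorem~\ref{intro-thm}. A second route, taken in~\cite{Ramras-excision},
combines commutativity of the fundamental groups with the stronger theorem that
$X\to\Omega BM$ is acyclic; for proofs of that theorem see
\cite{RW, Miller-Palmer, Gritschacher}. None of these results is needed here. Apart from
textbook homotopy theory, we quote only two standard facts about geometric realization,
stated below as (R1) and (R2), and neither involves commutativity.

Several ingredients are borrowed. The telescope, its contractible homotopy orbit space, and
the strategy of reducing to small submonoids go back to~\cite{McDuff-Segal}; see
also~\cite{Hatcher-MW}. The Eckmann--Hilton argument in Lemma~\ref{anchor} is Ramras's, and
Lemma~\ref{free} is a case of a theorem of Matumoto, Minami and
Sugawara~\cite[Theorem 1]{MMS}. We prove both lemmas in full. For $E_\infty$--monoids,
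criteria for $X\simeq\Omega BM$ in terms of fundamental groups and cyclic permutations
appear in Nikolaus~\cite{Nikolaus} and in~\cite[Proposition 5.1]{BEHKSY}. Our contribution
is the observation that Lemma~\ref{free}, applied to the action of $M$ on $X$, replaces the
homological arguments, with no coherence required of the commuting homotopy.

\section*{Notation and conventions}

As in~\cite{Ramras}, spaces are compactly generated, bar constructions are realized
thickly, and no point-set condition is placed on $M$. The identity of $M$ is $e$, and
products in $M$ are written by juxtaposition. We do not distinguish a point from the
constant map at that point, and we often use the same symbol for a map and its homotopy
class. Homotopies are free unless stated otherwise. We write $\alpha*\beta$ for the path
$\alpha$ followed by $\beta$, and $\ol\alpha$ for the reverse of $\alpha$. A \emph{finite
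complex} is a nonempty finite CW complex.

If $Y$ is path connected and $k\geq1$, then $[S^k,Y]$ is the set of orbits of $\pi_1Y$ on
$\pi_kY$ \cite[Proposition 4A.2]{Hatcher}. In particular, an element of $\pi_kY$ is trivial
as soon as it is freely nullhomotopic.

For a left $M$--space $X$, let $X_M$ be the thick realization of $[p]\mapsto M^p\times X$.
The face $d_0$ deletes $m_1$ from $(m_1,\dots,m_p,x)$, and the other faces multiply
adjacent entries. Thus $BM=\pt_M$, and there is a projection $q\co X_M\to BM$ whose fiber
over the vertex is $X$. The $1$--simplex $(m,x)$ is a path $\lambda(m,x)$ in $X_M$ from
$mx$ to $x$. Its projection is a loop $\gamma(m)$, and this defines the canonical map
$$\gamma\co M\longrightarrow\Omega BM.$$
The $2$--simplices of $BM$ give a homotopy $\gamma(mn)\simeq\gamma(m)*\gamma(n)$ of maps on
$M\times M$. Hence $\gamma_*\co[K,M]\to[K,\Omega BM]$ is a homomorphism, where the target
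is a group under pointwise concatenation.

The two facts that we quote concern a map $f\co Y_\bullet\to Z_\bullet$ of semi-simplicial
spaces and its thick realization $\|f\|$.
\begin{enumerate}
\item[(R1)] If every $f_p$ is a weak equivalence, then so is $\|f\|$
\cite[Theorem 2.2]{ERW}.
\item[(R2)] If, for every face map $d_i$, the square formed by $f_p$, $f_{p-1}$ and $d_i$
is homotopy cartesian, then so is the square formed by $f_0$, $\|f\|$ and the inclusions of
the $0$--simplices \cite[Theorem 2.12]{ERW}. This goes back to
Segal~\cite[Proposition 1.6]{Segal} and Puppe~\cite{Puppe}.
\end{enumerate}

\section{Stably abelian fundamental groups}\label{statement-sec}

In this section we state the main result, Theorem~\ref{main}, and deduce Ramras's theorems
from it. From now on $M$ is homotopy commutative, meaning that the maps $(m,n)\mapsto mn$
and $(m,n)\mapsto nm$ are homotopic.

\begin{definition}
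A \emph{commutator} in a space is a loop of the form $\alpha*\beta*\ol\alpha*\ol\beta$,
where $\alpha$ and $\beta$ are loops at a common point. We say that $M$ has \emph{stably
abelian fundamental groups} if for each commutator $\kappa$ in $M$ there is a $c\in M$ such
that $\kappa c$ is nullhomotopic.
\end{definition}

For a submonoid $P$ of an abelian monoid $A$, let $A[P^{-1}]$ be the monoid of fractions
$\phi/c$ with $\phi\in A$ and $c\in P$. Here $\phi/c=\psi/d$ if and only if
$\phi du=\psi cu$ for some $u\in P$.

\begin{theorem}\label{main}
Let $M$ be a homotopy commutative topological monoid with stably abelian fundamental
groups, and let $K$ be a finite complex. Then $\gamma_*$ induces an isomorphism
$$[K,M][(\pi_0M)^{-1}]\xrightarrow{\ \cong\ }[K,\Omega BM].$$
Equivalently:
\begin{enumerate}
\item[(a)] every element of $[K,\Omega BM]$ equals $\gamma_*(\phi)*\gamma_*(c)^{-1}$ for
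some $\phi\co K\to M$ and some $c\in M$;
\item[(b)] if $\gamma_*(\phi)=\gamma_*(\psi)$, then $\phi c\simeq\psi c$ for some $c\in M$.
\end{enumerate}
\end{theorem}

We first compare our hypothesis with those of~\cite{Ramras}.

\begin{definition}[{\cite[Definition 2.2]{Ramras}}]
Let $C$ be the path component of $b\in M$, and let $k\geq1$. The point $b$ is
\emph{$k$--anchored} if there is a homotopy $H\co C\times C\times I\to M$ from
multiplication to opposite multiplication whose track $\eta(t)=H(b,b,t)$ acts trivially on
$\pi_k(M,b^2)$. It is \emph{strongly} $k$--anchored if infinitely many of its powers are
$k$--anchored. The same terms apply to a component containing such a point. A set of
components is \emph{cofinal} if every element of $\pi_0M$ has a multiple in it.
\end{definition}

Under the hypothesis of Theorem~\ref{intro-thm}, $M$ is homotopy commutative and every
point is $1$--anchored. Theorem 2.6 of~\cite{Ramras} assumes that $M$ is homotopy
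commutative and that the strongly $1$--anchored components and the strongly $k$--anchored
components are both cofinal. In either case, the $1$--anchored components are cofinal.

\begin{lemma}\label{anchor}
If the $1$--anchored components are cofinal, then $M$ has stably abelian fundamental
groups.
\end{lemma}

\begin{proof}
Let $b$ be $1$--anchored, and let $\alpha,\beta$ be loops at $b$. The loops $\alpha b$ and
$b\beta$ commute in $\pi_1(M,b^2)$, since they are the images of the commuting loops
$(\alpha,b)$ and $(b,\beta)$ in $M\times M$. The homotopy $H(b,\beta,t)$ shows that
$b\beta$ and $\beta b$ are conjugate by $\eta$. As $\eta$ is central, they are equal in
$\pi_1(M,b^2)$. So $\alpha b$ and $\beta b$ commute, and right multiplication by $b$ kills
all commutators at $b$.

Given a commutator $\kappa$ at any point $x$, choose $y$ so that $xy$ lies in the component
of a $1$--anchored point $b$. Then $\kappa y$ is homotopic to a commutator at $b$, so
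$\kappa yb$ is nullhomotopic.
\end{proof}

Next we recall the map of~\cite[Section 3]{Ramras}. Fix $k\geq0$, put $G=[S^k,\Omega BM]$,
and let $G_0\leq G$ consist of the classes that send the basepoint $1\in S^k$ into the
identity component. Since $\Omega BM$ is an $H$--space, forgetting basepoints identifies
the group $\pi_k(\Omega BM)$ with $G_0$ \cite[Section 4.A]{Hatcher}. Define
$$\Gamma\co[S^k,M]\longrightarrow G_0=\pi_k(\Omega BM),\qquad
\Gamma(\phi)=\gamma_*(\phi(1))^{-1}*\gamma_*(\phi).$$
The image of $\gamma_*$ generates an abelian subgroup of $G$, so $\Gamma$ is a
homomorphism. It kills the constant maps, and therefore factors through homomorphisms
\begin{equation}\label{maps}
[S^k,M]/\pi_0M\longrightarrow\frac{\Gr[S^k,M]}{\Gr(\pi_0M)}
\xrightarrow{\ \wt\Gamma\ }\pi_k(\Omega BM).
\end{equation}
These are natural in $M$ because $\gamma$ is.

\begin{corollary}\label{main-cor}
For a homotopy commutative topological monoid $M$, the following are equivalent:
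\begin{enumerate}
\item[(i)] $M$ has stably abelian fundamental groups;
\item[(ii)] both maps in \eqref{maps} are isomorphisms for every $k\geq0$;
\item[(iii)] the composite \eqref{maps} is injective for $k=1$.
\end{enumerate}
In particular, {\rm(ii)} holds whenever the $1$--anchored components are cofinal. This
gives Theorem~\ref{intro-thm} and {\rm\cite[Theorem 2.6]{Ramras}}.
\end{corollary}

\begin{proof}
Assume (i). By Theorem~\ref{main}, the monoid of fractions $[S^k,M][(\pi_0M)^{-1}]$ is the
group $G$. Being a group, it is also $\Gr[S^k,M]$, and in particular $G$ is abelian. By (a)
for $K=\pt$, the subgroup $D\leq G$ of constant classes is the image of $\Gr(\pi_0M)$. The
homomorphism $f\mapsto f(1)^{-1}*f$ maps $G$ onto $G_0$ with kernel $D$, and the resulting
isomorphism $G/D\cong G_0$ is $\wt\Gamma$.

The first map in \eqref{maps} is onto by (a). If $\phi$ and $\psi$ have the same image in
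$G/D$, then $\gamma_*(\phi c)=\gamma_*(\psi d)$ for some $c,d\in M$. By (b),
$\phi cu\simeq\psi du$ for some $u\in M$, so $\phi=\psi$ in $[S^k,M]/\pi_0M$. This proves
(ii), which clearly implies (iii).

Finally, the fundamental groups of $\Omega BM$ are abelian, so $\Gamma$ kills every
commutator $\kappa$. If (iii) holds, then $\kappa c\simeq d$ for some $c,d\in M$, which is
(i). The last assertions follow from Lemma~\ref{anchor}.
\end{proof}

\begin{remark}
The case $k=0$ is excluded from Theorem~\ref{intro-thm} in~\cite{Ramras}, but it need not
be. The quotient $[S^0,M]/\pi_0M$ consists of pairs of components modulo the diagonal, and
this is the usual construction of $\Gr(\pi_0M)$.
\end{remark}

\section{Construction of the map $\theta$}\label{theta-sec}

The following standard consequence of (R2) is our only means of recognizing $\Omega BM$.
When $X=M$ is group-like, it is the classical equivalence $M\simeq\Omega BM$.

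\begin{proposition}\label{theta}
Let $X$ be a left $M$--space and let $x_0\in X$. Suppose that every element of $M$ acts by
a weak equivalence and that $X_M$ is contractible. Then there is a weak equivalence
$\theta\co X\to\Omega BM$ such that $\theta(x_0)$ lies in the identity component and
\begin{equation}\label{equivariant}
\theta(mx)\simeq\gamma(m)*\theta(x)\quad\text{as maps }M\times X\to\Omega BM.
\end{equation}
\end{proposition}

\begin{proof}
A contraction of $X_M$ gives paths $h(z)$ from $z$ to $x_0$, depending continuously on
$z\in X_M$. For $x\in X$, let $\theta(x)$ be the loop $q\circ h(x)$.

Let $F$ be the homotopy fiber of $q$. Its points are pairs $(z,\omega)$, where $\omega$ is
a path from $q(z)$ to the vertex of $BM$. On the fibers of the projections
$M^p\times X\to M^p$, each face map induces either the identity or the action of an element
of $M$. So (R2) applies, and the inclusion $X\to F$ is a weak equivalence. Since $h$ is a
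contraction, the map $F\to\Omega BM$ given by $(z,\omega)\mapsto\ol\omega*(q\circ h(z))$ is
a homotopy equivalence. The composite of these two maps is $\theta$, up to
reparametrization of loops.

The paths $h(mx)$ and $\lambda(m,x)*h(x)$ have the same endpoints. The contraction fills
the loop they form with a disk, continuously in $(m,x)$, so they are homotopic relative to
their endpoints, continuously in $(m,x)$. Applying $q$ gives \eqref{equivariant}. For the
same reason the loop $h(x_0)$ is nullhomotopic, and hence so is $\theta(x_0)$.
\end{proof}

\section{Monoids with countably many components}\label{countable-sec}

This section contains the main step, which is the following special case.

\begin{proposition}\label{countable}
Theorem~\ref{main} holds if $\pi_0M$ is countable.
\end{proposition}

We need one lemma to pass from free to based homotopy classes.

\begin{lemma}[cf.\ {\cite[Theorem 1]{MMS}}]\label{free}
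Let $f\co Y\to Z$ induce bijections on $\pi_0$ and on $[S^k,-]$ for all $k\geq1$. If all
fundamental groups of $Z$ are abelian, then $f$ is a weak equivalence.
\end{lemma}

\begin{proof}
We may assume that $Y$ and $Z$ are path connected. Then $f_*\co\pi_kY\to\pi_kZ$ induces a
bijection on $\pi_1$--orbits. The identity element forms an orbit by itself, so $f_*$ has
trivial kernel. The orbits in $\pi_1Z$ are single points, so $f_*$ is onto for $k=1$. It
follows that for every $k$ the image of $f_*$ is invariant under $\pi_1Z$. Since this image
meets every orbit, it is all of $\pi_kZ$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{countable}]
Choose points $a_1,a_2,\ldots$ of $M$ that visit every component infinitely often. Put
$b_0=e$ and $b_n=a_1\cdots a_n$. Let $X$ be the mapping telescope of the right
multiplications
$$M\xrightarrow{\ \cdot a_1\ }M\xrightarrow{\ \cdot a_2\ }M
\xrightarrow{\ \cdot a_3\ }\cdots,$$
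and let $i_n\co M\to X$, for $n\geq0$, be the inclusion of the $n$th stage. Left
multiplication commutes with these maps, so $X$ is a left $M$--space and each $i_n$ is
equivariant. We check the two hypotheses of Proposition~\ref{theta}.

\smallskip
\emph{$M$ acts by weak equivalences.} Let $K$ be any finite complex. By compactness,
$[K,X]$ is the colimit of copies of $[K,M]$ under multiplication by $a_1,a_2,\ldots$. For
each $n$, every element of $\pi_0M$ divides $a_{n+1}\cdots a_r$ once $r$ is large.
Therefore
\begin{equation}\label{fractions}
[K,X]\xrightarrow{\ \cong\ }[K,M][(\pi_0M)^{-1}],\qquad i_n\phi\longmapsto\phi/b_n,
\end{equation}
is a bijection. Under it, the action of $m\in M$ becomes multiplication by the invertible
element $m/e$. So $m$ acts bijectively on $[K,X]$.

A map $S^1\vee S^1\to X$ can be deformed into a single stage, so every commutator in $X$ is
homotopic to $i_n\kappa$ for some $n$ and some commutator $\kappa$ in $M$. By hypothesis
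$\kappa c\simeq\kappa(1)c$ for some $c\in M$, and \eqref{fractions} shows that $i_n\kappa$
is nullhomotopic. Thus the fundamental groups of $X$ are abelian. By Lemma~\ref{free},
every $m\in M$ acts on $X$ by a weak equivalence.

\smallskip
\emph{$X_M$ is contractible.} Realization commutes with mapping telescopes, so $X_M$ is a
telescope of copies of $M_M$. The space $M_M$ is contracted to the vertex $e$ by the
homotopy
$$(m_1,\dots,m_p,x;\,t)\longmapsto(m_1,\dots,m_p,x,e;\,(1-s)t,s),
\qquad t\in\Delta^p,\ s\in I.$$
A telescope of contractible spaces is contractible \cite[Proposition 4G.1]{Hatcher}.

\smallskip
Now Proposition~\ref{theta}, with $x_0=i_0(e)$, gives a bijection
$\theta_*\co[K,X]\to[K,\Omega BM]$. Since $i_n\phi=\phi\cdot i_n(e)$, equation
\eqref{equivariant} yields
$$\theta_*(i_n\phi)=\gamma_*(\phi)*\theta_*(i_n(e)).$$
Take $\phi=b_n$. The point $i_n(b_n)$ lies in the component of $x_0$, so the left side is
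trivial, and $\theta_*(i_n(e))=\gamma_*(b_n)^{-1}$. Hence, for all $\phi$,
$$\theta_*(i_n\phi)=\gamma_*(\phi)*\gamma_*(b_n)^{-1}.$$
In other words, under \eqref{fractions} the bijection $\theta_*$ is the map of
Theorem~\ref{main}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof-sec}

It remains to remove the countability assumption. The natural map $|\Sing\,M|\to M$ from
the ordinary realization of the singular complex is a homomorphism and a weak equivalence.
By (R1), it induces a weak equivalence of classifying spaces. The monoid $|\Sing\,M|$
inherits stably abelian fundamental groups, and it is homotopy commutative because
$|\Sing\,M|\times|\Sing\,M|$ is a CW complex. We may therefore assume that $M$ is a CW
complex with cellular multiplication and with $e$ as a vertex. Then $BM$ is a CW complex
whose cells are products $\sigma_1\times\cdots\times\sigma_p\times\Delta^p$ of cells of $M$
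with a simplex.

\begin{lemma}\label{small}
Every countable subcomplex $N_0\subset M$ lies in a countable subcomplex $N$ that is a
homotopy commutative submonoid with stably abelian fundamental groups.
\end{lemma}

\begin{proof}
Fix a homotopy $H\co M\times M\times I\to M$ from multiplication to opposite
multiplication. Given a countable subcomplex $N_j$, choose a countable subcomplex $N_{j+1}$
containing $N_j$, $e$, and the following:
\begin{itemize}
\item the image $H(N_j\times N_j\times I)$;
\item for one commutator $\kappa$ from each of the countably many homotopy classes of
commutators in $N_j$, a point $c$ and the image of a nullhomotopy of $\kappa c$.
\end{itemize}
This is possible because a countable union of compact sets lies in a countable subcomplex.
Put $N=\bigcup_jN_j$. The first condition makes $N$ a homotopy commutative submonoid. Every
commutator in $N$ lies in some $N_j$, so the second condition gives $N$ stably abelian
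fundamental groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A compact subset of $BM$ meets only finitely many cells. It therefore lies in the
subcomplex $BN$ for some $N$ as in Lemma~\ref{small}, and $N$ can be chosen to contain any
given compact subset of $M$.

For (a), apply this to the image of the adjoint $K\times I\to BM$ of a map
$K\to\Omega BM$. For (b), apply it to the image of the adjoint $K\times I\times I\to BM$ of
a homotopy $\gamma\phi\simeq\gamma\psi$, choosing $N$ to contain $\phi(K)$ and $\psi(K)$.
In both cases the conclusion holds in $N$ by Proposition~\ref{countable}, and so it holds
in $M$.
\end{proof}

\section{Examples}

\subsection{Anchored monoids}
In a strictly abelian monoid, the constant homotopy anchors every point. This covers the
monoids of effective algebraic cycles and of character varieties in~\cite{Ramras}, and the
monoids of representations studied there are shown to be anchored as well. For all of
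these, Theorem~\ref{main} identifies $[K,\Omega BM]$ with $\Gr[K,M]$ for every finite
complex $K$, and not only for spheres.

\subsection{Symmetric groups}
The monoid $M=\coprod_nB\Sigma_n$ under block sum shows where the hypothesis enters. It is
homotopy commutative, so \eqref{fractions} still holds and $M$ acts bijectively on every
$[K,X]$. However, a $3$--cycle is a commutator that survives stabilization, and the
fundamental groups of $X$ are copies of the nonabelian group $\Sigma_\infty$. The point
$B\Sigma_1$ acts on them by the shift $\sigma\mapsto1\oplus\sigma$, which is not onto. So
the action is not by weak equivalences. See~\cite{Arlin-Christensen} for more on maps that
free homotopy classes fail to distinguish from equivalences.

\begin{thebibliography}{99}

\bibitem{Arlin-Christensen}
K.~Arlin and J.~D. Christensen.
\newblock Detecting isomorphisms in the homotopy category.
\newblock arXiv:1910.04141.

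\bibitem{BEHKSY}
T.~Bachmann, E.~Elmanto, M.~Hoyois, A.~A. Khan, V.~Sosnilo, and M.~Yakerson.
\newblock On the infinite loop spaces of algebraic cobordism and the motivic sphere.
\newblock {\em \'Epijournal G\'eom. Alg\'ebrique}, 5: Article 9, 2021.

\bibitem{ERW}
J.~Ebert and O.~Randal-Williams.
\newblock Semi-simplicial spaces.
\newblock {\em Algebr. Geom. Topol.}, 19:2099--2150, 2019. arXiv:1705.03774.

\bibitem{Gritschacher}
S.~Gritschacher.
\newblock Acyclicity in the group-completion theorem.
\newblock arXiv:1709.02036.

\bibitem{Hatcher}
A.~Hatcher.
\newblock {\em Algebraic topology}.
\newblock Cambridge University Press, Cambridge, 2002.

\bibitem{Hatcher-MW}
A.~Hatcher.
\newblock A short exposition of the Madsen--Weiss theorem.
\newblock arXiv:1103.5223.

\bibitem{MMS}
T.~Matumoto, N.~Minami, and M.~Sugawara.
\newblock On the set of free homotopy classes and Brown's construction.
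\newblock {\em Hiroshima Math. J.}, 14:359--369, 1984.

\bibitem{McDuff-Segal}
D.~McDuff and G.~Segal.
\newblock Homology fibrations and the ``group-completion'' theorem.
\newblock {\em Invent. Math.}, 31:279--284, 1976.

\bibitem{Miller-Palmer}
J.~Miller and M.~Palmer.
\newblock A twisted homology fibration criterion and the twisted group-completion theorem.
\newblock {\em Q. J. Math.}, 66:265--284, 2015.

\bibitem{Nikolaus}
T.~Nikolaus.
\newblock The group completion theorem via localizations of ring spectra.
\newblock Expository note, 2017.

\bibitem{Puppe}
V.~Puppe.
\newblock A remark on ``homotopy fibrations''.
\newblock {\em Manuscripta Math.}, 12:113--120, 1974.

\bibitem{Ramras-excision}
D.~A. Ramras.
\newblock Excision for deformation $K$-theory of free products.
\newblock {\em Algebr. Geom. Topol.}, 7:2239--2270, 2007.

\bibitem{Ramras}
D.~A. Ramras.
\newblock The homotopy groups of a homotopy group completion.
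\newblock arXiv:1807.02613.

\bibitem{RW}
O.~Randal-Williams.
\newblock `Group-completion', local coefficient systems and perfection.
\newblock {\em Q. J. Math.}, 64:795--803, 2013.

\bibitem{Segal}
G.~Segal.
\newblock Categories and cohomology theories.
\newblock {\em Topology}, 13:293--312, 1974.

\end{thebibliography}

\end{document}
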